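\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Zeros of the rank polynomials of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyson's conjectures say that the polynomial counting the partitions of $n$ by rank vanishes at the primitive fifth or seventh roots of unity for certain $n$. In this paper, we locate almost all of its zeros. They lie at distance of order $n^{-1/2}$ from the unit circle, along a piecewise algebraic curve which is determined by the vanishing of the Kloosterman sums in the formulae of Bringmann and Sun. As a corollary, we obtain a converse to Dyson's conjectures: for large $n$, his zeros are the only ones which are roots of unity or have degree at most $\sqrt n/15$. We also prove the rank case of a conjecture of Boyer and Goh.
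\end{abstract}

\maketitle

\section{Introduction}

Write $p(n)$ for the number of partitions of $n$. The rank of a partition is its largest part minus its number of parts. Dyson \cite{Dyson} introduced it in 1944 to explain Ramanujan's congruences $p(5n+4)\equiv0\Mod 5$ and $p(7n+5)\equiv 0\Mod 7$. Let $N(m,n)$ count the partitions of $n$ of rank $m$, let $e(z):=e^{2\pi iz}$, and put
\[
R_n(w):=\sum_{m\in\Z}N(m,n)w^m,\qquad A(z;n):=R_n(e(z)),\qquad
\mR(w;q):=1+\sum_{n\ge1}R_n(w)q^n .
\]
We call $R_n$ the rank polynomial. For $n\geq2$, the polynomial $w^{n-1}R_n(w)$ is monic and reciprocal of degree $2n-2$. The rank is equidistributed modulo $u$ on the partitions of $n$ exactly when $A(\frac ju;n)=0$ for $0<j<u$. Hence Dyson's explanation, proved by Atkin and Swinnerton-Dyer, is a statement about zeros.

\begin{theorem}[{\cite{ASD}}]\label{thm:ASD}
The polynomial $R_n$ vanishes at the primitive fifth roots of unity if $n\equiv4\Mod5$, and at the primitive seventh roots of unity if $n\equiv5\Mod7$.
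\end{theorem}

Much is known about $R_n$ at a fixed root of unity. Dragonette \cite{Dragonette} and Andrews \cite{Andrews} found asymptotic formulae for $A(\frac12;n)$, and Bringmann and Ono \cite{BO} proved an exact formula. In 2009, Bringmann \cite{Bringmann} gave an asymptotic series for $A(\frac ju;n)$ with $u$ odd. Sun \cite{Sun} showed that this series is exact for prime $u$, and in \cite{SunV} recovered Theorem~\ref{thm:ASD} from the vanishing of its Kloosterman sums. The quotients of (slightly modified) rank polynomials by Dyson's factors are the subject of a conjecture of Stanton, settled in \cite{BMR}.

Less is known about the remaining zeros. Boyer and Goh considered the principal part $r_n(w):=\sum_{m\ge0}N(m,n)w^m$ and proved the following.

\begin{theorem}[{\cite[Theorem~9]{BG}}]\label{thm:BG}
The arguments of the zeros of $r_n$ become uniformly distributed as $n\to\infty$.
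\end{theorem}

They conjectured from computations that these zeros converge to the unit circle. See \cite{FMR,BCFR} for related results and questions.

To describe the zeros of $R_n$ we need some notation. By a \emph{triple} we mean $\bt=(c,\ell,m)\in\Z^3$ with $c\ge1$ and $m$ odd. For $(d,c)=1$, let $s(d,c)$ be the Dedekind sum, let $\omega_{d,c}:=e^{\pi i s(d,c)}$, and let $d'$ be any integer with $dd'\equiv-1\Mod c$. Define
\begin{align}
\delta_\bt(z)&:=36\Big(z-\frac\ell c\Big)^2-\frac{12m}c\Big(z-\frac\ell c\Big)+\frac1{c^2}
=\Big(6z-\frac{6\ell+m}c\Big)^2-\frac{m^2-1}{c^2},\label{eq:delta}\\
D_\bt(n)&:=\frac{\sgn(m)(-1)^\ell}{\sqrt c}\sum_{d\Mod c^*}\omega_{d,c}\,
e\Big(-\frac{nd+\frac12\ell(3\ell+m)d'}c\Big).\label{eq:D}
\end{align}
We say that $\bt$ is \emph{admissible at} $x\in\R$ if $0<\sgn(m)(cx-\ell)<\frac16$. In that case, with $\|\cdot\|$ the distance to $\Z$,
\begin{equation}\label{eq:finite}
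\delta_\bt(x)\le\Big(\frac{1-6\|cx\|}c\Big)^2<\frac1{c^2},
\qquad\text{and}\qquad \delta_\bt(x)>0\ \Longrightarrow\ |m|<\frac1{6\|cx\|}.
\end{equation}
So for each $\eta>0$, only finitely many triples admissible at $x$ have $\delta_\bt(x)\geq\eta$. Different triples can give the same polynomial. For a polynomial $\delta$ with $\delta(x)>0$ we therefore set
\[
C_n(\delta,x):=\sum_{\substack{\bt\text{ admissible at }x\\ \delta_\bt=\delta}}D_\bt(n),
\qquad
H_n(x):=\max\Big\{\sqrt{\delta(x)}:\ \delta(x)>0,\ C_n(\delta,x)\ne0\Big\},
\]
where $\max\emptyset:=0$. Our main theorem says that the zeros draw the graphs of $\pm H_n$.

\begin{theorem}\label{thm:main}
Write the $2n-2$ zeros of $R_n$, counted with multiplicity, as
\[
w=\exp\Big(2\pi ix-\frac{4\pi y}{\sqrt{24n-1}}\Big),\qquad 0\le x<1,\quad y\in\R.
\]
\begin{enumerate}
\item As $n\to\infty$, the largest value of $|y|$ tends to $1$.
\item For every $\eta>0$, all but $o(n)$ of the zeros satisfy $\big||y|-H_n(x)\big|<\eta$. For every continuous function $f$ on $[0,1]\times\R$, we have
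\begin{equation}\label{eq:law}
\frac1{2n-2}\sum_{\text{zeros}}f(x,y)=\frac12\int_0^1\Big(f(x,H_n(x))+f(x,-H_n(x))\Big)dx+o(1).
\end{equation}
\item There are a finite set $F\subset[0,1]$, a number $H_0>0$ and an integer $M\geq 1$, all independent of $n$, such that for $x\in[0,1]\setminus F$ the value $H_n(x)$ is at least $H_0$ and depends only on $x$ and $n\Mod M$. On each component of $[0,1]\setminus F$, the function $H_n^2$ is one of the polynomials \eqref{eq:delta}.
\item If $1-24n$ is a non-zero square modulo each of $5$, $7$ and $11$, then for all but finitely many $x\in[0,1]$,
\begin{equation}\label{eq:explicit}
H_n(x)=\max_{c\ge1}\frac{1-6\|cx\|}c .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] On $[0,\frac12]$, the graph of \eqref{eq:explicit} is a zigzag of slopes $\pm6$, with a peak of height $\frac1c$ at each fraction $\frac\ell c$ in the list
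\begin{equation}\label{eq:peaks}
\tfrac01,\ \tfrac16,\ \tfrac15,\ \tfrac29,\ \tfrac14,\ \tfrac27,\ \tfrac13,\ \tfrac38,\ \tfrac25,\ \tfrac37,\ \tfrac12 .
\end{equation}
The curve does depend on $n$. If $1-24n$ is a non-square modulo $7$, then Lemma~\ref{lem:lines}(2) shows that the triples $(1,0,1)$ and $(7,1,1)$ cancel, and $H_n$ falls below \eqref{eq:explicit} just to the right of $\frac17$.

\item[(2)] For rational $z$ and $|m|=2r+1$, the quantities \eqref{eq:delta} and \eqref{eq:D} are, up to normalization, those in the second sum of the formulae in \cite{Bringmann,Sun}. We extend that expansion to complex $z$, where a pole of $\mR(w;q)$ inside the unit disc contributes a further term. Zeros occur where this term balances the largest surviving Kloosterman term. Locating zeros through competing terms is a classical method, applied to other partition polynomials in \cite{BG}.

\item[(3)] Part (2) leaves $o(n)$ zeros undescribed, apart from the bound in part (1). Only finitely many moduli $c$ enter our arguments, so we neither use nor improve estimates for sums of Kloosterman sums.
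\end{itemize}
\end{remark}

\section{A converse to Dyson's conjectures: corollaries of Theorem~\ref{thm:main}}

The asymptotic formulae at a fixed root of unity give information once $n$ is large in terms of its order. In the next theorem the threshold is absolute.

\begin{theorem}\label{thm:converse}
There is a constant $n_0$ with the following property. Let $n\ge n_0$, and let $w$ be a zero of $R_n$ which is a root of unity or has degree at most $\sqrt n/15$ over $\mathbb Q$. Then either $w$ has order $5$ and $n\equiv4\Mod5$, or $w$ has order $7$ and $n\equiv5\Mod7$.

In particular, for $n\geq n_0$ the rank is equidistributed modulo an integer $u\ge2$ on the partitions of $n$ only in the two cases of Theorem~\ref{thm:ASD}.
\end{theorem}

\begin{proof}
Every zero of $R_n$ is an algebraic unit. Suppose that $w$ has degree $k$ and is not a root of unity, so that $k\geq 2$. Dimitrov \cite[Theorem~1]{Dimitrov} proved that a monic, irreducible, non-cyclotomic integer polynomial of degree $k\ge2$ has a root of modulus at least $2^{1/(4k)}$. With Theorem~\ref{thm:main}(1), this gives
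\[
k\ge\Big(\frac{\sqrt6\,\log2}{8\pi}-o(1)\Big)\sqrt n,\qquad\text{where}\quad \frac{\sqrt6\,\log2}{8\pi}=0.0675\ldots>\frac1{15}.
\]
Next suppose that $w$ has order $u$. Then $A(\frac1u;n)=0$, and $u\neq1$ since $R_n(1)=p(n)$. For large $n$, Proposition~\ref{prop:real}(1) rules out all $u\ge8$ at once. For $2\le u\le7$ we apply Proposition~\ref{prop:real}(3) and Lemma~\ref{lem:B}. Finally, equidistribution modulo $u$ forces every divisor of $u$ other than $1$ to be $5$ or $7$.
\end{proof}

We have no proof that $R_n$ is irreducible after Dyson's factors are removed. Theorem~\ref{thm:converse} only shows that the other factors have large degree.

Jensen's formula gives $\int_0^1\log|A(x;n)|\,dx=\frac{2\pi}{\sqrt{24n-1}}\sum_{\text{zeros}}|y|$. Taking $f=|y|$ in \eqref{eq:law}, we obtain the Mahler measure of $R_n$.

\begin{corollary}
As $n\to\infty$,
\[
\int_0^1\log|A(x;n)|\,dx\sim\pi\sqrt{\frac{2n}3}\int_0^1H_n(x)\,dx .
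\]
In the case \eqref{eq:explicit}, the integral of $H_n$ equals $0.2965\ldots$.
\end{corollary}

The same estimates settle the conjecture of Boyer and Goh for the rank.

\begin{corollary}\label{cor:BG}
The zero set of $r_n$ converges to the unit circle in the Hausdorff metric.
\end{corollary}

In Section~\ref{sec:prelim} we collect classical formulae and bound the zeros from outside. Section~\ref{sec:circle} carries out the circle method for complex $z$. Parts (1) and (2) of Theorem~\ref{thm:main}, and Corollary~\ref{cor:BG}, are proved in Section~\ref{sec:proof}. That proof relies on non-vanishing results for Kloosterman sums. These are established independently in Section~\ref{sec:nonvanishing}, together with parts (3) and (4).

\section{Partitions and the eta function}\label{sec:prelim}

From now on $n$ is large, and
\[
\lambda:=\frac\pi6\sqrt{24n-1},\qquad \beta:=\frac{2\pi}{\sqrt{24n-1}},\qquad \kappa:=\frac{4\sqrt3}{\sqrt{24n-1}} .
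\]
Thus $\beta\lambda=\pi^2/3$, $\ 2\beta(n-\frac1{24})=\lambda$ and $\kappa=2\sqrt{\beta/\lambda}$. We write
\[
w=e(z),\qquad z=x+i\beta y/\pi,\qquad |w|=e^{-2\beta y},
\]
which agrees with Theorem~\ref{thm:main}. Since $N(m,n)=N(-m,n)$, the zeros are symmetric under $y\mapsto-y$.

\subsection{Classical formulae}
Let $(q)_\infty:=\prod_{j\ge1}(1-q^j)=\sum_{k\in\Z}(-1)^kq^{k(3k+1)/2}$. The series shows that
\begin{equation}\label{eq:pent}
|(q)_\infty|\ll(1-|q|)^{-1/2}.
\end{equation}
We also use $p(j)\le e^{\pi\sqrt{2j/3}}$ \cite[Theorem~14.5]{Apostol}. By \cite{ASD} and \cite[\S7]{Garvan}, for $m\geq0$ and $n\geq 1$,
\begin{equation}\label{eq:Nmn}
N(m,n)=\sum_{k\ge1}(-1)^{k-1}\Big(p\big(n-\tfrac{k(3k-1)}2-km\big)-p\big(n-\tfrac{k(3k+1)}2-km\big)\Big),
\end{equation}
and with $q=e(\tau)$,
\begin{equation}\label{eq:Lambert}
\mR(w;q)=\frac{1-w}{(q)_\infty}\sum_{k\in\Z}\frac{(-1)^kq^{k(3k+1)/2}}{1-wq^k}
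=\frac{\sin\pi z}{(q)_\infty}\sum_{k\in\Z}\frac{(-1)^ke(3k^2\tau/2)}{\sin\pi(z+k\tau)} .
\end{equation}
For $0<|w|\le1$, formula \eqref{eq:Lambert} holds when $|q|<|w|$ and continues $\mR$ meromorphically to $|q|<1$. If $(d,c)=1$, $\re t>0$ and $q=e(d/c)e^{-t}$, then \cite[Chapter~5]{AndrewsBook}
\begin{equation}\label{eq:eta}
\frac1{(q)_\infty}=\omega_{d,c}\sqrt{\frac{ct}{2\pi}}\,\exp\Big(\frac{\pi^2}{6c^2t}-\frac t{24}\Big)\frac1{(q_1)_\infty},
\qquad q_1:=e\Big(\frac{d'}c\Big)\exp\Big(-\frac{4\pi^2}{c^2t}\Big).
\end{equation}

\subsection{An outer bound for the zeros}

\begin{lemma}\label{lem:outer}
Fix $\eta>0$. For large $n$, neither $w^{n-1}R_n(w)$ nor $w^{n-1}r_n(1/w)$ vanishes in the disc $|w|\le e^{-2\beta(1+\eta)}$.
\end{lemma}

\begin{proof}
These polynomials are $\sum_{j=0}^JN(n-1-j,n)w^j$ with $J=2n-2$ and $J=n-1$. We compare them with
\[
\frac{1-w}{(w)_\infty}=\sum_{j\ge0}\big(p(j)-p(j-1)\big)w^j .
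\]
For $j\le n-1$ and $m=n-1-j$, the term $k=1$ of \eqref{eq:Nmn} is $p(j)-p(j-1)$. The other terms contribute at most $n\,p(2j-n-3)$. This is zero for $j\le n/2$, and otherwise it is at most $ne^{2\beta j}$, because $\sqrt{2j-n}\le j/\sqrt n$. For $j\ge n$, both coefficients lie between $0$ and $p(j)\le e^{2\beta j}$. So on the disc the difference is at most
\[
n\sum_{j>n/2}e^{-2\beta\eta j}\ll_\eta n^{3/2}e^{-\eta\lambda/2}.
\]
On the other hand, $|(1-w)/(w)_\infty|\gg\beta^{3/2}$ by \eqref{eq:pent}.
\end{proof}

\section{The circle method for complex $z$}\label{sec:circle}

Fix an integer $Q\ge12$ and put $\ep:=1/Q$. In this section the implied constants may depend on $Q$. We integrate over the circle $|q|=e^{-\beta\sigma}$, and we assume
\begin{equation}\label{eq:range}
z\notin\Z,\qquad 0\le y\le2,\qquad y+\ep\le\sigma\le3,\qquad |\sigma-2y|\ge\ep .
\end{equation}
These conditions imply
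\begin{equation}\label{eq:gap}
|2y+k\sigma|\ge\ep\qquad\text{for all integers }k\ne0 .
\end{equation}
For $c\le Q$ and $(d,c)=1$, the \emph{major arc} at $d/c$ is given by
\[
\tau=\frac dc+\frac{it}{2\pi},\qquad t=\beta T,\qquad \re T=\sigma,\qquad |\im T|\le Q .
\]
The major arcs are disjoint for large $n$, and on them $|T|\asymp\re(1/T)\asymp1$.

\subsection{The major arcs}
For $\ell\in\Z$, put $v:=z-\frac\ell c$ and $\rho:=\frac1c-6|x-\frac\ell c|$, and define
\[
Z:=\frac{6\lambda v}{cT}+\frac{\pi id'\ell}c,\qquad
\Phi_{c,\ell,d}(T):=\frac{\sin\pi z}{\sinh Z}\exp\Big(\frac\lambda{2T}\Big(\frac1{c^2}+36v^2\Big)\Big).
\]

\begin{lemma}\label{lem:major}
Assume \eqref{eq:range}. On the major arc at $d/c$ we have
\begin{equation}\label{eq:Phi}
\Phi_{c,\ell,d}(T)\ll\exp\Big(\frac{\lambda\rho^2}2\re\frac1T\Big)\qquad\text{for }|cx-\ell|\le\tfrac13,
\end{equation}
and
\begin{equation}\label{eq:major}
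\mR(w;q)=\omega_{d,c}\sqrt{\frac{2\pi}{ct}}\,e^{-t/24}\sum_{\ell:\,|cx-\ell|<\frac16}(-1)^\ell e\Big(-\frac{3d'\ell^2}{2c}\Big)\Phi_{c,\ell,d}(T)+O(\beta^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\sinh Z|\gg e^{|\re Z|}\min(1,\dist(Z,\pi i\Z))$. For $j\in\Z$ and $k=d'\ell-cj$,
\[
|Z-\pi ij|=\frac{\pi\,|2\pi iv-kt|}{c\,|t|},\qquad \re(2\pi iv-kt)=-\beta(2y+k\sigma).
\]
If $k\neq0$, then $|Z-\pi ij|\gg1$ by \eqref{eq:gap}. If $k=0$, then $c\mid\ell$ and $|Z-\pi ij|\gg|v|\gg|\sin\pi z|$. Hence $\sin(\pi z)/\sinh Z\ll e^{-|\re Z|}$. Since $v=x-\frac\ell c+O(\beta)$ and $\beta\lambda\ll1$, this gives \eqref{eq:Phi}.

For \eqref{eq:major} we use the contour integral method of Watson \cite{Watson} and Andrews \cite{Andrews}. For $r\in\Z$ let
\[
G_r(s):=\frac{(-1)^re\big(\frac{3dr^2}{2c}\big)\,e^{-3ts^2/2}}{\sin\pi\big(z+\frac{dr}c+\frac{its}{2\pi}\big)}\cdot\frac{\pi/c}{\sin\frac{\pi(s-r)}c}.
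\]
As $c+d+cd$ is odd, $G_r$ depends only on $r\Mod c$. Its residue at an integer $k\equiv r\Mod c$ is therefore the $k$-th term of the last sum in \eqref{eq:Lambert}. Its other poles are
\[
s_\ell:=\frac{2\pi i}t\Big(z-\frac\ell c\Big),\qquad \ell\equiv-dr\Mod c .
\]
They differ from the integer poles, since we have just seen that $\sinh Z\ne0$.

To find the residue at $s_\ell$, take $r=d'\ell$ and write $dd'+1=bc$. The first sine has argument $\pi b\ell$ at $s_\ell$, and the second equals $i\sinh Z$. Because $b+d'+bd'$ is odd,
\[
(-1)^{r+b\ell}e\Big(\frac{3dr^2}{2c}\Big)=(-1)^\ell e\Big(-\frac{3d'\ell^2}{2c}\Big).
\]
So the residue is
\begin{equation}\label{eq:residue}
-(-1)^\ell e\Big(-\frac{3d'\ell^2}{2c}\Big)\frac{2\pi}{ct}\cdot\frac{e^{6\pi^2v^2/t}}{\sinh Z}.
\end{equation}

The heights $\im s_\ell=2\pi(x-\frac\ell c)\re(1/t)+O(1)$ are spaced $\gg\beta^{-1}$ apart. We can therefore choose a real number $a=\frac1{6c}+O(\beta)$ so that the lines $s=\pm2\pi ia/t+\xi$, $\xi\in\R$, keep a distance at least $1$ from every $s_\ell$. On these lines the first sine is $\gg\beta$, and
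\[
\frac{e^{-3ts^2/2}}{\sin\frac{\pi(s-r)}c}\ll\exp\Big(6\pi^2\Big(a^2-\frac a{3c}\Big)\re\frac1t-\frac{3\beta\sigma\xi^2}2\Big)
\ll\exp\Big(-\frac{\pi^2}{6c^2}\re\frac1t-\frac{3\beta\sigma\xi^2}2\Big).
\]
Apply the residue theorem to the strip between the lines, where $G_r$ has Gaussian decay, and sum over $r\Mod c$. The last sum in \eqref{eq:Lambert} becomes minus the sum of \eqref{eq:residue} over the $s_\ell$ in the strip, plus $O\big(\beta^{-3/2}\exp(-\frac{\pi^2}{6c^2}\re\frac1t)\big)$.

We multiply by $\sin(\pi z)/(q)_\infty$ and use \eqref{eq:eta}. The error just found becomes $O(\beta^{-1})$. Since $|q_1|=\exp(-12\lambda c^{-2}\re\frac1T)$ and $|\rho|\le\frac1c$, the bound \eqref{eq:Phi} allows us to replace $(q_1)_\infty$ by $1$. Finally, the conditions ``$s_\ell$ lies in the strip'' and ``$|cx-\ell|<\frac16$'' can differ only if $\rho\ll\beta$, and such a term is $O(\beta^{-1/2})$ by \eqref{eq:Phi}.
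\end{proof}

\subsection{An expansion for complex $z$}
For a function $\Phi$, write
\[
\mI[\Phi]:=\frac{\sqrt{2\pi\beta}}{2\pi i}\int_{\sigma-iQ}^{\sigma+iQ}\Phi(T)\,e^{\lambda T/2}\frac{dT}{\sqrt T}.
\]
If $|\delta|\le2$, we can extend the path by two horizontal rays to $-\infty$, on which $|\delta/T|\le2\ep$. Expanding $e^{\lambda\delta/(2T)}$ and applying Hankel's formula for $1/\Gamma$, we get
\begin{equation}\label{eq:Hankel}
\mI\big[e^{\lambda\delta/(2T)}\big]=\kappa\cosh(\lambda\sqrt\delta)+O\big(e^{(\sigma/2+\ep)\lambda}\big).
\end{equation}
Let $\Pi:=(1-w)w^{1-n}/(w)_\infty$ if $\sigma<2y$, and $\Pi:=0$ otherwise.

\begin{proposition}\label{prop:complex}
Under \eqref{eq:range}, we have $A(z;n)=\Pi+\Sigma+O\big(ne^{(\sigma/2+\ep)\lambda}\big)$, where
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{c\le Q}\ \sum_{|cx-\ell|<\frac16}\frac{(-1)^\ell}{\sqrt c}\sum_{d\Mod c^*}\omega_{d,c}\,e\Big(-\frac{2nd+3d'\ell^2}{2c}\Big)\mI[\Phi_{c,\ell,d}].
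\end{equation}
If $x$ lies in a fixed compact interval containing no fraction of denominator at most $Q$, then
\begin{equation}\label{eq:Sigma2}
\Sigma=2\kappa\sin(\pi z)\sum_{\substack{\bt\text{ admissible at }x\\ c\le Q,\ \delta_\bt(x)>0}}D_\bt(n)\cosh\Big(\lambda\sqrt{\delta_\bt(z)}\Big)+O\big(e^{(\sigma/2+\ep)\lambda}\big).
\end{equation}
\end{proposition}

\begin{proof}
We enlarge the circle in Cauchy's formula to $|q|=e^{-\beta\sigma}$. The poles of \eqref{eq:Lambert} satisfy $q^k=w$ with $k\ge1$. Since $\sigma>y$, we can cross only $q=w$, and we do so when $\sigma<2y$. The residue of $\mR(w;q)q^{-n-1}$ there is $-(1-w)w^{1-n}/(w)_\infty$. This accounts for $\Pi$. On the new circle $|q|^{-n}\ll e^{\sigma\lambda/2}$, and by \eqref{eq:major} the major arcs contribute $\Sigma+O(e^{\sigma\lambda/2})$.

Let $\tau$ lie on no major arc. Move $\tau$ into the standard fundamental domain by a matrix with lower row $(c,-d)$, $c\geq1$, and write $\tau=\frac dc+\frac{i\beta T}{2\pi}$. Then $|q_1|\le e^{-\pi\sqrt3}$ in \eqref{eq:eta}, and $|c\tau-d|\le1$, so $|ct|\le 2\pi$. We have $c>Q$ or $|\im T|>Q$, and in both cases $c^{-2}\re(1/T)\le\ep$. Thus $1/(q)_\infty\ll e^{\ep\lambda/2}$. By \eqref{eq:gap} we have $|1-wq^k|\gg\beta$ for $k\ne0$. Hence $\mR(w;q)\ll\beta^{-3/2}e^{\ep\lambda/2}$, which proves the first claim.

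For the second claim, $\re Z$ has the sign of $cx-\ell$ and $|\re Z|\gg\lambda$. Therefore $1/\sinh Z=2\sum_m\sgn(m)e^{-mZ}$, summed over the odd $m$ of that sign. This gives
\[
e\Big(-\frac{3d'\ell^2}{2c}\Big)\Phi_{c,\ell,d}(T)=2\sin(\pi z)\sum_m\sgn(m)\,e\Big(-\frac{\ell(3\ell+m)d'}{2c}\Big)\exp\Big(\frac{\lambda\,\delta_{(c,\ell,m)}(z)}{2T}\Big).
\]
The terms with $\delta_{(c,\ell,m)}(x)\le0$ form a geometric tail of size $O(1)$. We apply \eqref{eq:Hankel} to the others, whose number is bounded by \eqref{eq:finite}.
\end{proof}

\subsection{Real $z$}
For $u\ge2$ put
\begin{equation}\label{eq:B}
B_u(n):=\frac i{\sqrt u}\sum_{d\Mod u^*}\frac{\omega_{d,u}}{\sin(\pi d'/u)}\,e\Big(-\frac{2nd+3d'}{2u}\Big).
\end{equation}
Part (3) below is known for $u=2$ and for odd $u$ \cite{Dragonette,Bringmann}. The point of part (1) is its uniformity as $x\to0$.

\begin{proposition}\label{prop:real}
As $n\to\infty$, the following hold.
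\begin{enumerate}
\item Uniformly for $0<x\le\frac18$,
\[
A(x;n)=\frac{\kappa\sin(\pi x)\,e^{(1-6x)\lambda}}{1-e^{-12\lambda x/(1-6x)}}\Big(1+O(\lambda^{-1/2})\Big).
\]
\item Uniformly for $\frac18\le x\le\frac12$, we have $A(x;n)\ll e^{\lambda/2}$.
\item For $2\le u\le7$, we have $A(\frac1u;n)=\frac\kappa2\sin(\frac\pi u)\big(B_u(n)+2\cdot\mathbf 1_{u=7}+o(1)\big)e^{\lambda/u}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Q=12$, $y=0$ and $\sigma=\ep$. Then $A(x;n)=\Sigma+O(ne^{\lambda/8})$. Now $\Phi_{c,\ell,d}$ is holomorphic for $\re T>0$, and \eqref{eq:Phi} holds on the whole rectangle $\ep\le\re T\le1$, $|\im T|\le Q$. Let $\rho^+:=\max(\rho,\ep)$. Keeping its endpoints, we move the path of $\mI$ to the line $\re T=\rho^+$ and two horizontal segments. On the new path $\re(T+\rho^2/T)\le2\rho^+$, so
\begin{equation}\label{eq:trivial}
\mI[\Phi_{c,\ell,d}]\ll e^{\lambda\rho^+}.
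\end{equation}
This proves (2).

Next let $(c,\ell)=(1,0)$ and $0<x\le\frac17$, so that $\rho=1-6x\geq\frac17$. We have
\[
\Phi_{1,0,0}(T)=2\sin(\pi x)\,g(T)\,e^{\lambda\rho^2/(2T)},\qquad g(T):=\big(1-e^{-12\lambda x/T}\big)^{-1}.
\]
In any sector $|\arg s|\le\theta<\frac\pi2$ we have $|1-e^{-s}|\asymp\min(1,|s|)$. Hence $g/g(\rho)$ is bounded on a fixed neighbourhood of the rectangle, uniformly in $x$ and $n$. Cauchy's estimate gives $g(T)=g(\rho)(1+O(|T-\rho|))$. On the vertical part of the new path, $T=\rho+i\xi$ and
\[
\re\Big(T+\frac{\rho^2}T\Big)=2\rho-\frac{\rho\,\xi^2}{\rho^2+\xi^2},
\]
while on the horizontal parts the left side is at most $\rho+\ep$. So the term $O(|T-\rho|)$ contributes $\ll\sin(\pi x)g(\rho)\beta^{1/2}\lambda^{-1}e^{\lambda\rho}$. With \eqref{eq:Hankel} we obtain
\begin{equation}\label{eq:c1}
\mI[\Phi_{1,0,0}]=\kappa\sin(\pi x)\,g(\rho)\,e^{\lambda\rho}\big(1+O(\lambda^{-1/2})\big).
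\end{equation}
The main term here is $\gg n^{-1}e^{\lambda\rho}$.

If $x\le\frac18$, every other pair $(c,\ell)$ in \eqref{eq:Sigma} has either $\ell=0$ and $\rho\le\frac12-6x$, or $c\ge7$ and $\rho\le\frac17$. As $1-6x\ge\frac14$, part (1) follows from \eqref{eq:trivial} and \eqref{eq:c1}.

If $x=\frac1u$, put $j:=|c-\ell u|$. Then $\rho\ge\frac1u$ if and only if $6j+c\le u$. For $u\le7$ this leaves $(c,\ell)=(u,1)$, and also $(1,0)$ when $u=7$. For $(u,1)$ we have $v=0$ and $\sinh Z=i\sin(\pi d'/u)$. Now (3) follows from \eqref{eq:Hankel}, \eqref{eq:trivial} and \eqref{eq:c1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we prove parts (1) and (2). We use Lemma~\ref{lem:smooth} and Proposition~\ref{prop:structure}, whose proofs do not depend on this section. Let $F$ and $H_0$ be as in that proposition.

\subsection{Zero-free regions}

\begin{proposition}\label{prop:zerofree}
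Let $Q\ge\max(12,2/H_0)$ be an integer and $\ep=1/Q$. Let $I\subset[0,1]$ be a compact interval which avoids $F$ and contains no $x$ with $6cx\in\Z$ for some $c\le Q$. For large $n$, every zero of $R_n$ with $x\in I$ satisfies $\big||y|-H_n(x)\big|<2\ep$.
\end{proposition}

\begin{proof}
We may fix $n$ modulo $M\cdot Q!$. By symmetry and Lemma~\ref{lem:outer}, we may assume $0\le y\le2$. Let $\delta$ and $C\neq0$ be given by Proposition~\ref{prop:structure}, so that $\delta=H_n^2$ on $I$.

For $c\le Q$, admissibility does not change along $I$, and only finitely many triples occur in \eqref{eq:Sigma2}. Group them according to their polynomial $\tilde\delta$. If $\tilde\delta(x)\ge\delta(x)$ for some $x\in I$, then by \eqref{eq:finite} every triple admissible at $x$ with polynomial $\tilde\delta$ has $c<1/H_0$. So the coefficient of that group is the full sum $C_n(\tilde\delta,x)$, which equals $C$ if $\tilde\delta=\delta$ and is zero otherwise. Thus every other group with a non-zero coefficient has $\tilde\delta<\delta$ throughout the compact set $I$. Since $\sqrt{\delta(z)}=H_n(x)+O(\beta)$ and $|\sin\pi z|\asymp1$, Proposition~\ref{prop:complex} gives
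\begin{equation}\label{eq:twoterms}
A(z;n)=\Pi+\Sigma_0+O\big(ne^{(\sigma/2+\ep)\lambda}\big),\qquad |\Sigma_0|\asymp n^{-1/2}e^{\lambda H_n(x)} .
\end{equation}

If $y\le H_n(x)-2\ep$, choose $\sigma=2y+\ep$. Then $\Pi=0$ and $\frac\sigma2+\ep\le H_n(x)-\frac\ep2$. So $\Sigma_0$ dominates \eqref{eq:twoterms}.

If $y\ge H_n(x)+2\ep$, then $y\ge4\ep$, and we choose $\sigma=y+\ep$. Then $\sigma\le2y-\ep$ and $\frac\sigma2+\ep\le y-\frac\ep2$. By \eqref{eq:pent} we have $|\Pi|\gg n^{-1/4}e^{\lambda y}$. So $\Pi$ dominates \eqref{eq:twoterms}.

In both cases $A(z;n)\ne0$.
\end{proof}

\subsection{Proof of parts (1) and (2)}
We recall the theorem of Erd\H os and Tur\'an \cite{ET}. For a polynomial $\sum_{j=0}^ka_jw^j$ with $|a_0|=|a_k|=1$, the number of zeros with argument in a given interval of length $2\pi\theta$ differs from $k\theta$ by at most $16(k\log\sum_j|a_j|)^{1/2}$. For $R_n$ the sum of the coefficients is $p(n)$. So for every interval $I\subset[0,1)$,
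\begin{equation}\label{eq:ET}
\#\{\text{zeros with }x\in I\}=(2n-2)|I|+O(n^{3/4}).
\end{equation}

Given $\eta>0$, take $Q$ as in Proposition~\ref{prop:zerofree} with $2/Q<\eta$. Finitely many intervals $I$ allowed there cover all of $[0,1]$ except for a set of arbitrarily small measure. With \eqref{eq:ET}, this proves the first claim of (2).

For \eqref{eq:law} we may assume that $f$ is even in $y$, by the symmetry of the zeros. All zeros have $|y|\le2$, so the first claim allows us to replace $f(x,y)$ by $f(x,H_n(x))$ with an error $o(1)$. Outside $F$, the function $H_n$ is one of finitely many bounded, piecewise continuous functions. Hence \eqref{eq:law} follows from \eqref{eq:ET}.

The upper bound in (1) is Lemma~\ref{lem:outer}. By Lemma~\ref{lem:smooth} with $c=1$, we have $H_n(x)\ge1-6x$ for $0<x<\frac17$. The lower bound follows from (2) and \eqref{eq:ET}, applied to a short interval near $0$. \qed

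\subsection{Proof of Corollary~\ref{cor:BG}}
Fix $\theta<1$. By Lemma~\ref{lem:outer}, $r_n$ has no zero with $|w|\ge1/\theta$ for large $n$. By Proposition~\ref{prop:real}(1) and (2), the measures $A(x;n)\,dx/N(0,n)$ on $[-\frac12,\frac12]$ have total variation $1+o(1)$ and concentrate at $0$. Therefore
\[
\frac{r_n(w)}{N(0,n)}=\int_{-1/2}^{1/2}\frac{1}{1-we(-x)}\,\frac{A(x;n)}{N(0,n)}\,dx\longrightarrow\frac1{1-w}
\]
uniformly for $|w|\le\theta$, and this disc is eventually free of zeros. By Theorem~\ref{thm:BG}, every point of the unit circle is then a limit of zeros. \qed

\section{Non-vanishing of Kloosterman sums}\label{sec:nonvanishing}

It remains to show that enough of the sums $C_n(\delta,x)$ and $B_u(n)$ are non-zero.

\subsection{Triples with $m=\pm1$}
Formula \eqref{eq:Selberg} below is a variant of Selberg's formula for the sums in Rademacher's series (see \cite{Whiteman}). For $\ell=0$, part (1) also follows from Lehmer's evaluations \cite{Lehmer}.

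\begin{lemma}\label{lem:lines}
Let $\bt=(c,\ell,m)$ with $m=\pm1$, and put $a:=6\ell+m$.
\begin{enumerate}
\item Suppose that $(a,c)=1$. Then $D_\bt(n)\ne0$ if $c=2^i3^j$, and also if $c\ge5$ is a prime with $\big(\frac{1-24n}c\big)=1$.
\item If $a=c=1$, then $D_\bt(n)=1$. If $a=c\ge5$ is prime, then $D_\bt(n)=m\big(\frac{1-24n}c\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=e(d/c)e^{-t}$ with $t>0$. Poisson summation in each class $k\Mod{2c}$ gives
\[
(q)_\infty=\frac{e^{t/24}}c\sqrt{\frac\pi{6t}}\sum_{b\in\Z}e^{-\frac{\pi^2b^2}{6c^2t}}\sum_{k\Mod{2c}}(-1)^ke\Big(\frac{dk(3k+1)}{2c}+\frac{b(6k+1)}{12c}\Big).
\]
By \eqref{eq:eta} and the pentagonal series for $(q_1)_\infty$, we also have
\[
(q)_\infty=\overline{\omega_{d,c}}\,e^{t/24}\sqrt{\frac{2\pi}{ct}}\sum_{\ell\in\Z}(-1)^\ell e\Big(\frac{d'\ell(3\ell+m)}{2c}\Big)e^{-\frac{\pi^2(6\ell+m)^2}{6c^2t}} .
\]
We compare the coefficients of $e^{-\pi^2a^2/(6c^2t)}$, take complex conjugates, multiply by $e(-nd/c)$ and sum over $d$. The result is
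\begin{equation}\label{eq:Ramanujan}
D_\bt(n)=\frac m{\sqrt3\,c}\sum_{k\Mod{2c}}(-1)^k\cos\Big(\frac{\pi a(6k+1)}{6c}\Big)\sum_{g\mid(c,\ n+k(3k+1)/2)}g\,\mu(c/g),
\end{equation}
where $\mu$ is the M\"obius function and the inner sum is a Ramanujan sum.

If $a=c$, then $(-1)^k$ times the cosine is $\sqrt3/2$. For prime $c\geq5$, the congruence $k(3k+1)/2\equiv-n\Mod c$ means $(6k+1)^2\equiv1-24n\Mod c$, and it has $2+2\big(\frac{1-24n}c\big)$ solutions modulo $2c$. This gives (2).

Suppose that $(a,c)=1$. The shift $k\mapsto k+2g$ preserves $(-1)^k$ and the divisibility by $g$, and it multiplies $e(\pm a(6k+1)/(12c))$ by $e(\pm ag/c)$. So only $g=c$ contributes to \eqref{eq:Ramanujan}, and
\begin{equation}\label{eq:Selberg}
D_\bt(n)=\frac m{\sqrt3}\sum_{\substack{k\Mod{2c}\\3k^2+k+2n\equiv0\Mod{2c}}}(-1)^k\cos\Big(\frac{2\pi a(6k+1)}{12c}\Big).
\end{equation}
If $c=2^i3^j$, Hensel's lemma gives exactly two solutions $k$, of opposite parity. The two numbers $6k+1$ are $1$ and $7$ modulo $12$, so they are not congruent up to sign modulo $12c$. Hence the two cosines differ and \eqref{eq:Selberg} is not zero.

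If $c\geq5$ is prime and $1-24n\equiv b^2\not\equiv0\Mod c$, then $6k+1$ runs over the four classes which are $\pm b$ modulo $c$ and $1$ or $7$ modulo $12$. By the Chinese remainder theorem, \eqref{eq:Selberg} equals $\pm2\cos(2\pi ab\,\overline{12}/c)$, where $12\cdot\overline{12}\equiv1\Mod c$. This is not zero because $c$ is odd.
\end{proof}

We also need to know which triples share a polynomial. Let $\bt=(c,\ell,m)$ with $m=\pm1$, and put $\xi:=(6\ell+m)/c$. Then $\delta_\bt(x)=(6x-\xi)^2$, and
\begin{equation}\label{eq:adm}
\bt\text{ is admissible at }x\quad\Longleftrightarrow\quad 0<mc\,(\xi-6x)<1 .
\end{equation}
Suppose this holds. By \eqref{eq:delta} and \eqref{eq:adm}, any triple admissible at $x$ with the same polynomial has the same $\xi$ and the same $m$. If $(6\ell+m,c)=1$, its modulus is therefore $jc$ with $j\equiv1\Mod6$, and $jc\sqrt{\delta_\bt(x)}<1$. We conclude that
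\begin{equation}\label{eq:single}
(6\ell+m,c)=1\ \text{ and }\ \sqrt{\delta_\bt(x)}\ge\frac1{7c}\quad\Longrightarrow\quad C_n(\delta_\bt,x)=D_\bt(n).
\end{equation}
Together with Lemma~\ref{lem:lines}(1), this proves the following.

\begin{lemma}\label{lem:smooth}
If $c=2^i3^j$ and $0<\|cx\|<\frac17$, then $H_n(x)\ge(1-6\|cx\|)/c$ for every $n$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(3)}
We prove a more precise statement.

\begin{proposition}\label{prop:structure}
There are a finite set $F\subset[0,1]$ containing $0$ and $1$, a number $H_0>0$ and an integer $M\geq1$ with the following property. For each component $U$ of $[0,1]\setminus F$ and each $n$, there are a polynomial $\delta$ of the form \eqref{eq:delta} and a number $C\ne0$, depending only on $U$ and $n\Mod M$, such that for all $x\in U$,
\[
H_n(x)^2=\delta(x)\ge H_0^2,\qquad C_n(\delta,x)=C,
\]
and $C_n(\tilde\delta,x)=0$ for every polynomial $\tilde\delta\ne\delta$ with $\tilde\delta(x)\ge\delta(x)$.
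\end{proposition}

\begin{proof}
We claim that every $x_0\in[0,1]$ has a neighbourhood $V$, a number $H_V>0$ and a finite set of triples $\mT_V$ such that, for all $x\in V\setminus\{x_0\}$ and all $n$:
\begin{itemize}
\item[(a)] $H_n(x)\ge H_V$;
\item[(b)] every triple admissible at $x$ with $\delta_\bt(x)\ge H_n(x)^2$ belongs to $\mT_V$.
\end{itemize}

Let $x_0$ be irrational. By Furstenberg's theorem \cite{Furstenberg}, the numbers $2^i3^jx_0$ are dense modulo $1$. So $\|c_0x_0\|<\frac17$ for some $c_0=2^i3^j$, and Lemma~\ref{lem:smooth} gives (a) near $x_0$ with $H_V=\frac1{7c_0}$. Shrink $V$ so that its closure contains no fraction of denominator at most $7c_0$. Then \eqref{eq:finite} gives (b).

Now let $x_0=\ell_0/c_0$ in lowest terms. On a small neighbourhood $V$ we have $|cx-\ell|\ge\frac1{2c_0}$ for all $(c,\ell)\ne(c_0,\ell_0)$ with $c\le c_0$. Let $\mT_0$ be the set of triples with such $(c,\ell)$ which are admissible, with $\delta_\bt>0$, at some point of $V$. It is finite by \eqref{eq:finite}. The polynomials $\delta_{(c_0,\ell_0,m)}$ are distinct for distinct $m$. So we can choose $m_0\geq1$ such that, for $|m|\ge m_0$, none of them comes from $\mT_0$.

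As $m$ runs over $c_0$ consecutive odd integers, $\nu=\frac12\ell_0(3\ell_0+m)$ runs over all classes modulo $c_0$. By orthogonality,
\[
\sum_{\nu\Mod{c_0}}\Big|\sum_{d\Mod{c_0}^*}\omega_{d,c_0}\,e\Big(-\frac{nd+\nu d'}{c_0}\Big)\Big|^2=c_0\,\phi(c_0)>0 .
\]
Hence for each $n$ and each sign, there is an odd $m$ of that sign with $m_0\le|m|<m_0+2c_0$ and $D_{(c_0,\ell_0,m)}(n)\ne0$. Since $\delta_{(c_0,\ell_0,m)}(x_0)=c_0^{-2}$, we can shrink $V$ so that $|c_0x-\ell_0|<\frac16$ and $\delta_{(c_0,\ell_0,m)}(x)>(c_0+1)^{-2}$ on $V$ for all $|m|<m_0+2c_0$.

For $x\in V\setminus\{x_0\}$, take such an $m$ with the sign of $x-x_0$, and put $\bt_0:=(c_0,\ell_0,m)$. By \eqref{eq:finite}, a triple admissible at $x$ with $\delta_\bt(x)\ge\delta_{\bt_0}(x)$ has $c\le c_0$. So it belongs to $\mT_0$, or it equals $(c_0,\ell_0,m_1)$ with $|m_1|\le|m|$. In particular $C_n(\delta_{\bt_0},x)=D_{\bt_0}(n)\ne0$. This gives (a) with $H_V=\frac1{c_0+1}$, and it gives (b). The claim is proved.

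Cover $[0,1]$ by finitely many of these neighbourhoods. Let $H_0$ be the least $H_V$, let $\mT$ be the union of the $\mT_V$, and let $M$ be a common multiple of the moduli in $\mT$. Let $F$ consist of $0$, $1$, the centres $x_0$, the points of $[0,1]$ with $6cx\in\Z$ for a modulus $c$ in $\mT$, and the points of $[0,1]$ where two distinct polynomials from $\mT$ agree.

On a component $U$ of the complement, the admissible triples of $\mT$ and the order of their polynomials do not change. Let $\delta$ be the largest of these polynomials for which the sum of $D_\bt(n)$ over the corresponding admissible triples of $\mT$ is non-zero, and let $C$ be that sum. By (b), such a partial sum equals $C_n(\tilde\delta,x)$ whenever $\tilde\delta(x)\ge H_n(x)^2$. So $\delta$ exists by (a), and $\delta$ and $C$ have the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(4)}
The substitution $x\mapsto1-x$, $(c,\ell,m)\mapsto(c,c-\ell,-m)$ preserves admissibility, $\delta_\bt(x)$ and $D_\bt(n)$. So we may assume $0\le x\le\frac12$.

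Any two consecutive fractions $\ell_1/c_1<\ell_2/c_2$ in \eqref{eq:peaks} satisfy
\[
\ell_2c_1-\ell_1c_2=1,\qquad |c_1-c_2|<6,\qquad \min(c_1,c_2)\le6\le\max(c_1,c_2).
\]
Between them let $G(x):=\max_{i=1,2}\big(\frac1{c_i}-6|x-\frac{\ell_i}{c_i}|\big)$. Then $G(\ell_i/c_i)=1/c_i$, and the minimum of $G$ on this interval is
\[
\frac{c_1+c_2-6}{2c_1c_2}\ge\frac1{12}.
\]
Extend $G$ to an even function of period $1$. It is Lipschitz with constant $6$.

A fraction $\ell/c$ strictly between $\ell_1/c_1$ and $\ell_2/c_2$ has $(\ell,c)=a(\ell_1,c_1)+b(\ell_2,c_2)$ with integers $a,b\ge1$. If $c_2\ge6$, then
\[
G\Big(\frac\ell c\Big)\ge\frac1{c_1}-\frac{6b}{c_1c}=\frac{ac_1+b(c_2-6)}{c_1c}\ge\frac1c,
\]
and the case $c_1\geq6$ is symmetric. Hence $G(x)\ge\frac1c-6|x-\frac\ell c|$ for all $\ell$, $c$ and $x$. So $G$ is the right side of \eqref{eq:explicit}, and $H_n\le G$ by \eqref{eq:finite}.

Let $x$ not be in the list \eqref{eq:peaks}. Then $G(x)^2=\delta_\bt(x)$ for a triple $\bt=(c,\ell,m)$ admissible at $x$, with $m=\pm1$ and $\ell/c$ in the list. We must show that $C_n(\delta_\bt,x)\neq0$. Unless $\bt$ is $(1,0,1)$ or $(5,1,-1)$, we have $c\ge2$ and $(6\ell+m,c)=1$. Since $G\ge\frac1{12}$, we can apply \eqref{eq:single} and Lemma~\ref{lem:lines}(1).

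In the two remaining cases $\xi=1$, and \eqref{eq:adm} shows that only moduli $c\le11$ contribute. If $m=1$, these are $c=1$ and possibly $c=7$. If $m=-1$, they are $c=5$ and possibly $c=11$. By Lemma~\ref{lem:lines}(2), each of them contributes $m$, so the sum is not zero. \qed

\subsection{The sums $B_u(n)$}

\begin{lemma}\label{lem:B}
Let $2\le u\le7$. Then $B_u(n)+2\cdot\mathbf 1_{u=7}\neq0$, unless $u=5$ and $n\equiv4\Mod5$, or $u=7$ and $n\equiv5\Mod7$.
\end{lemma}

\begin{proof}
We have $B_2(n)=(-1)^{n-1}/\sqrt2$. For $u\ge3$ we pair $d$ with $-d$ in \eqref{eq:B} and use
\[
s(1,u)=\frac{(u-1)(u-2)}{12u},\qquad s(2,5)=0,\qquad s(2,7)=-s(3,7)=\frac1{14}.
\]
For $u=3,4,6$, the number $\frac12\sqrt u\,\sin(\frac\pi u)B_u(n)$ equals
\[
\sin\frac{\pi(19-12n)}{18},\qquad \sin\frac{\pi(7-4n)}8,\qquad \sin\frac{\pi(7-3n)}9,
\]
respectively, and none of these can vanish. For $u=5$,
\[
\frac{\sqrt5}2B_5(n)=\frac{\sin\frac{2\pi(2-n)}5}{\sin\frac\pi5}+\frac{\sin\frac{2\pi(3+2n)}5}{\sin\frac{2\pi}5}.
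\]
With $\gamma=\frac{1+\sqrt5}2$, this equals $\gamma^{-2},\ \gamma,\ \gamma^{-1},\ -\gamma^2$ for $n\equiv0,1,2,3\Mod5$. For $u=7$,
\[
\frac{\sqrt7}2\big(B_7(n)+2\big)=\sqrt7+\frac{\cos\frac{2\pi(n-1)}7}{\sin\frac\pi7}-\frac{\cos\frac{2\pi(3n-2)}7}{\sin\frac{2\pi}7}-\frac{\cos\frac{2\pi(2n-1)}7}{\sin\frac{3\pi}7}.
\]
To two decimal places, this equals $3.73,\ 3.51,\ 6.16,\ 1.08,\ 0.70,\ 3.34$ for $n\equiv0,1,2,3,4,6\Mod7$.
\end{proof}

\end{document}
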